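\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}

\title{\bf On the Poincar\'e--Sobolev problem for rotating and stratified fluids outside an obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the small motions of a rotating or stratified ideal fluid that fills the exterior of a bounded obstacle in $\R^3$. First we prove that, in the band of wave frequencies, every state in the singular spectral subspace is supported in the convex hull of the obstacle. Hence the spectrum in this band is purely absolutely continuous outside every convex body, with no assumption of smoothness or symmetry. Then we show, for an obstacle of any shape, that every wave of finite energy approaches a free wave in the energy norm outside any neighbourhood of the convex hull. Finally we let the body move. Every convex body heaving freely in a stratified fluid returns to its neutral level, and the drag on a body of revolution towed along the axis of a rotating fluid converges to Stewartson's value, whatever its profile.
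\end{abstract}

\section{Introduction}
The Poincar\'e--Sobolev problem concerns the small oscillations of an ideal incompressible fluid about a state of rigid rotation or of stable stratification. It asks how the nature of the spectrum, and the behaviour of the fluid at large times, depend on the shape of the fluid domain. When the fluid surrounds a solid, the answer tells whether the solid can trap waves. It also governs the force on a moving solid, which matters for oceanic floats and for particles in rotating flows. The equations are
\begin{equation}\label{main}
\begin{cases}
\partial_t u+f\,e_3\times u-Nb\,e_3+\nabla p=0,\\
\partial_t b+Nu_3=0,\qquad \dive u=0,
\end{cases}
\end{equation}
with $u\cdot n=0$ on the boundary. Here $u$ is the velocity, $b$ the scaled buoyancy, $p$ the pressure, $f$ twice the rotation rate and $N$ the buoyancy frequency.

Sobolev in \cite{Sob} solved the Cauchy problem for a rotating fluid in the whole space and began the study of the boundary problems. Ralston \cite{Ral} showed that the spectrum of a rotating container always fills $[-f,f]$. Its type depends on the shape, and it is pure point in an ellipsoid (see \cite{CV} and the references there). Colin de Verdi\`ere and Saint-Raymond \cite{CS} related absolutely continuous spectrum to wave attractors for a model on closed surfaces, and Dyatlov, Wang and Zworski \cite{DWZ} proved absolute continuity in planar containers under a Morse--Smale condition. For unbounded geometries, limiting absorption principles were recently obtained by Li, Wang and Wunsch \cite{LWW} in a planar channel with subcritical bottom, and by Patel \cite{Pat} on surfaces of revolution without boundary. These last four works are two-dimensional.

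Less is known outside a three-dimensional body. Kapitonov \cite{Kap} proved classical solvability by potential theory, and we refer to \cite{DU} for the related literature on Sobolev's equation. Precise results at large times come from separation of variables. Stewartson \cite{St52,St53} treated a sphere and an ellipsoid set in motion along the axis of a rotating fluid of density $\varrho$. For a sphere of radius $a$ and speed $w_0$ he found the limiting drag
\begin{equation}\label{stew}
\tfrac83\,\varrho f a^3 w_0 .
\end{equation}
Moore and Saffman \cite{MS} obtained the same value for axisymmetric bodies in a steady, slightly viscous flow by formal asymptotics. Larsen \cite{Lar} showed that a sphere released in a stratified fluid returns to its neutral level by radiating internal waves, and Voisin \cite{Voi} extended the computation to spheroids. We know of no result that determines the spectral type outside a general convex body.

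The usual theory of obstacle scattering does not apply here. The generator of \eqref{main} is an operator of order zero, so there is no local compactness. The stationary equation is hyperbolic, and at every wave frequency the boundary of a smooth convex body has characteristic points.

The aim of this paper is to determine the spectral type for all convex obstacles, and to describe the long time behaviour away from an arbitrary obstacle. We never solve the stationary boundary problem. Instead we test the spectral measure with explicit waves that either avoid the body or are rigid on it, so that no estimate near the boundary is needed.

\subsection{Outline of the paper}
In Section 2 we write \eqref{main} as $i\partial_tU=HU$, where $H$ is a compression of the whole-space generator $H_0$. In Section 3 we prove Theorem \ref{spectrum}: in the wave band the singular subspace is supported in the convex hull of the obstacle, and it is trivial if the obstacle is convex. In Section 4 we construct the wave operators and prove in Theorem \ref{scattering} that all waves are asymptotically free away from the convex hull. Theorem \ref{sobolev} collects the consequences for pure rotation and pure stratification. We obtain no rates, and we do not decide whether energy can concentrate on the surface of a convex body (Remark \ref{limits}). In Section 5 we prove the return to the neutral level for every convex body, and the law \eqref{stew} for bodies of revolution of arbitrary profile. Appendix A contains the estimates on free waves.

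\section{Linear equations outside an obstacle}
We fix constants $f,N\ge0$ with $f\neq N$. The obstacle $K$ is the closure of a non-empty bounded Lipschitz open set; every convex body is of this kind. We write $\Omega=\R^3\setminus K$, $n$ for the unit normal pointing into $\Omega$, and $\ch K$ for the convex hull. We fix $h$ such that $K\subset\{|x_3|<h\}$. Horizontal quantities carry a prime, so that $x=(x',x_3)$ and $|D'|=(-\Delta')^{1/2}$. A hat denotes the unitary Fourier transform in $x'$, and $\|\cdot\|$ is the $L^2$ norm.

For $U=(u,b)\in\mathbb{C}^4$ we set
\[
SU=(-if\,e_3\times u+iNb\,e_3,\ -iNu_3).
\]
The matrix $S$ is Hermitian, with eigenvalues $\pm f$ and $\pm N$. We identify $\nabla p$ with $(\nabla p,0)$ and write $\dive U=\dive u$. Let
\[
\HH_0=\{U\in L^2(\R^3)^4:\ \dive U=0\},\qquad \HH_K=\{U\in\HH_0:\ U=0\text{ a.e. in }K\}.
\]
Thus $\HH_K$ is the energy space of \eqref{main} in $\Omega$, with the boundary condition built in. To cover moving bodies as well, we allow intermediate spaces.

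\begin{definition}
A closed subspace $\HH$ is admissible if $\HH_K\subset\HH\subset\HH_0$. We denote by $\Pi$ and $P$ the orthogonal projections of $L^2(\R^3)^4$ onto $\HH_0$ and $\HH$, and we set $H_0=\Pi S|_{\HH_0}$ and $H=PS|_{\HH}$.
\end{definition}

Both operators are bounded and self-adjoint. For $\HH=\HH_K$ the finite energy solutions of \eqref{main} are the functions $e^{-itH}U$. Unless stated otherwise, $\HH$ is any admissible space.

The operator $H_0$ is a Fourier multiplier whose symbol is smooth outside the origin and homogeneous of degree zero. Its eigenvalues are $0$ and $\pm\omega(\xi)$, where
\[
\omega(\xi)=|\xi|^{-1}\big(N^2|\xi'|^2+f^2\xi_3^2\big)^{1/2}.
\]
We define the wave band and the corresponding cone by
\[
\I=\{\lambda\in\R:\ \min(f,N)<|\lambda|<\max(f,N)\},\qquad \Gamma=\{\xi:\ \xi'\ne0,\ \xi_3\neq0\}.
\]
We have $\omega(\xi)\in\I$ exactly when $\xi\in\Gamma$. On $\Gamma$ the function $\omega$ and the eigenprojections $\pi_\pm(\xi)$ of $\pm\omega(\xi)$ are smooth, and $\nabla\omega\ne0$. In particular $H_0$ is absolutely continuous on $\Ran 1_\I(H_0)$, with spectrum $\overline\I$.

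Let $\lambda\in\I$. The inverse of $S-\lambda$ is $(S+\lambda)/(f^2-\lambda^2)$ on the components $u'$, and $(S+\lambda)/(N^2-\lambda^2)$ on $(u_3,b)$. Hence
\begin{equation}\label{box}
\dive\,(S-\lambda)^{-1}\nabla p=\frac{\lambda}{N^2-\lambda^2}\,\Box_\lambda p,\qquad
\Box_\lambda=\partial_3^2-c_\lambda^2\Delta',\quad c_\lambda^2=\frac{\lambda^2-N^2}{f^2-\lambda^2}>0.
\end{equation}
This is a wave operator in which $x_3$ plays the role of time.

\begin{lemma}\label{edge}
The numbers $\pm\max(f,N)$ are not eigenvalues of $H$. If $fN=0$, then $\HH=\ker H\oplus\Ran1_\I(H)$.
\end{lemma}
\begin{proof}
Suppose $HU=\lambda U$ with $|\lambda|=\max(f,N)$. Then $\langle(S-\lambda)U,U\rangle=0$, and $S-\lambda$ is semidefinite. So $SU=\lambda U$, and $H_0U=\lambda U$. Since $\{\omega=|\lambda|\}$ is a null set, $U=0$. The second claim follows because $\|H\|\le\max(f,N)$.
\end{proof}

\begin{lemma}\label{cutoff}
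Let $V$ be a bounded convex open set containing $K$. There is a bounded operator $B$ on $L^2(\R^3)^4$ such that $\Pi-P=B1_V\Pi=\Pi1_VB^*$.
\end{lemma}
\begin{proof}
Let $U=(u,b)\in\HH_0$. In $V$ we have $u=\curl\mathbf a$ with $\|\mathbf a\|_{H^1(V)}\le C\|u\|_{L^2(V)}$, by \cite[Theorem I.3.4]{GR} and the open mapping theorem. Take $\theta\in C_c^\infty(V)$ equal to $1$ near $K$, and put $\widetilde U=(\curl(\theta\mathbf a),\theta b)$. Then $U-\widetilde U\in\HH_K\subset\HH$, so
\[
\|U-PU\|\le\|\widetilde U\|\le C\|1_VU\|.
\]
Thus $1_VU\mapsto U-PU$ extends to a bounded operator $B$. This is the first identity, and the second is its adjoint.
\end{proof}

\section{Spectrum in the exterior domain}
\subsection{Sources above and below the obstacle}
A source placed above $K$ can be absorbed by a wave that never meets $K$. The energy of this wave grows only linearly with height, and this bounds the spectral density of the source.

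\begin{lemma}\label{source}
Let $\widehat G\in C_c^\infty\big((\R^2\setminus\{0\})\times(h,+\infty)\big)^4$. Then the spectral measure of $PG$ with respect to $H$ is absolutely continuous on $\I$. The same holds with $(-\infty,-h)$ in place of $(h,+\infty)$.
\end{lemma}
\begin{proof}
We treat the first case, the second being identical. Constants are uniform for $\lambda$ in a compact subset of $\I$. Let $p$ solve
\[
\frac{\lambda}{N^2-\lambda^2}\,\Box_\lambda p=-\dive\,(S-\lambda)^{-1}G,\qquad p=0\ \text{ for }x_3\le h.
\]
For each $\xi'$ this is a harmonic oscillator in $x_3$ with frequency $c_\lambda|\xi'|$ and compactly supported forcing. Only a compact set of $\xi'\neq0$ is involved. Hence $\widehat p$ and $\partial_3\widehat p$ are bounded. By \eqref{box} the field $X=(S-\lambda)^{-1}(G+\nabla p)$ is divergence free. It vanishes for $x_3\le h$, and $X$, $p$ and $|D'|^{-1}X$ are bounded in $L^2(dx')$ uniformly in $x_3$.

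Take $\theta\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$ and put $\theta_L=\theta(x_3/L)$, with $L$ so large that $\theta_LG=G$. Define
\[
X_L=\theta_LX-C_L,\qquad C_L=\big((\partial_3\theta_L)\,\nabla'(\Delta')^{-1}X_3,\ 0,\ 0\big).
\]
Then $X_L$ is divergence free and vanishes on $K$, so $X_L\in\HH$. Moreover
\[
(S-\lambda)X_L=G+\nabla(\theta_Lp)-R_L,\qquad R_L=(\partial_3\theta_L)\,p\,e_3+(S-\lambda)C_L,
\]
with $\|X_L\|\le CL^{1/2}$ and $\|R_L\|\le CL^{-1/2}$. Since $P$ annihilates gradients, $PG=(H-\lambda)X_L+PR_L$. Therefore
\[
\big\|1_{[\lambda-1/L,\lambda+1/L]}(H)PG\big\|\le L^{-1}\|X_L\|+\|R_L\|\le CL^{-1/2}.
\]
So the spectral measure has a locally bounded density on $\I$.
\end{proof}

\subsection{The singular subspace}
We denote by $\HH_s$ the space of those $U\in\Ran1_\I(H)$ whose spectral measure is singular with respect to Lebesgue measure. It includes all eigenfunctions with eigenvalue in $\I$. The last step of the next proof is the classical argument behind Rellich-type theorems for constant coefficient operators (see \cite{Hor73}).

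\begin{theorem}\label{spectrum}
Every $U\in\HH_s$ vanishes almost everywhere outside $\ch K$. In particular, if $K$ is convex and $\HH=\HH_K$, the spectrum of $H$ in $\I$ is purely absolutely continuous.
\end{theorem}
\begin{proof}
Let $\mu$ be the spectral measure of $U$ and let $\varphi$ be a bounded Borel function. Then $\varphi(H)U\in\HH_s$, so for $G$ as in Lemma \ref{source}
\[
\langle\varphi(H)U,G\rangle=\langle\varphi(H)U,1_\I(H)PG\rangle=0.
\]
Such $G$ span a dense subspace of $L^2(\{|x_3|>h\})^4$. Hence
\begin{equation}\label{slab}
\varphi(H)U=0\quad\text{in }\{|x_3|>h\}.
\end{equation}

We now expand $U$ in generalized eigenfunctions, as in \cite{Ber}. Let $\mathcal E$ be the Hilbert space of tempered distributions with norm $\|(|x|^2-\Delta)^{-2}\,\cdot\,\|$. The embedding $L^2\subset\mathcal E$ is Hilbert--Schmidt, and so is the map $\varphi\mapsto\varphi(H)U$ from $L^2(\mu)$ to $\mathcal E$. This map therefore has a kernel $\lambda\mapsto U_\lambda$ in $L^2(\mu;\mathcal E)$:
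\begin{equation}\label{expansion}
\varphi(H)U=\int\varphi(\lambda)\,U_\lambda\,d\mu(\lambda).
\end{equation}
If $\Phi=(\curl\mathbf a,c)$ with $\mathbf a$ and $c$ in $C_c^\infty(\Omega)$, then $\Phi\in\HH$ and
\[
\int\varphi(\lambda)\langle(S-\lambda)U_\lambda,\Phi\rangle\,d\mu(\lambda)=\langle(S-H)\varphi(H)U,\Phi\rangle=0.
\]
We let $\varphi$ vary and use countable dense families of test functions. Together with \eqref{slab}, this shows that for $\mu$-almost every $\lambda$ we have $\dive U_\lambda=0$, $U_\lambda=0$ in $\{|x_3|>h\}$, and $\langle(S-\lambda)U_\lambda,\Phi\rangle=0$ for all such $\Phi$.

Fix such a $\lambda\in\I$. In each ball contained in $\Omega$ we have $(S-\lambda)U_\lambda=\nabla p$ for some distribution $p$, and $\Box_\lambda p=0$ by \eqref{box}. So $\Box_\lambda U_\lambda$ is supported in $K$. Since $U_\lambda=0$ for $x_3<-h$, it is the convolution of $\Box_\lambda U_\lambda$ with the fundamental solution supported in $\{|x'|\le c_\lambda x_3\}$. As $U_\lambda$ also vanishes for $x_3>h$, its support is compact. By the theorem of supports \cite[Theorem 4.3.3]{Hor}, a non-zero differential operator with constant coefficients preserves the convex hull of a compact support. Hence $\supp U_\lambda\subset\ch K$. We conclude by taking $\varphi=1$ in \eqref{expansion}.

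If $K$ is convex and $U\in\HH_K$, then $U$ also vanishes in $\ch K=K$, so $U=0$.
\end{proof}

\begin{remark}
Convexity cannot be replaced by connectedness of $\Omega$. Take $f=0$ and $\lambda=N/\sqrt2$, so that $c_\lambda=1$. Let $\phi\neq0$ be smooth, even, $2\pi$-periodic and supported near $\pi/2+\pi\mathbb Z$. Then $p=\phi(x_1+x_3)+\phi(x_1-x_3)$ solves $\Box_\lambda p=0$ in the cube $(0,\pi)^3$. It has zero normal derivative on the faces and vanishes near the edge $x_1=0$, $x_3=\pi$. Let $K$ be a thick shell around the cube, pierced by a small hole near this edge. Then $(S-\lambda)^{-1}\nabla p$, extended by zero, is an eigenfunction in $\HH_K$.
\end{remark}

\section{Long time behaviour}
Let $d(x)$ be the distance from $x$ to $\ch K$. We fix $\varepsilon>0$ and set
\[
V=\{d<\varepsilon/2\},\qquad \OO=\{d>\varepsilon\}.
\]
We adapt the decomposition into incoming and outgoing parts due to Enss \cite{Enss}, in the form given by Davies \cite{Dav}. Local compactness is replaced by the fact that $V$ and $\OO$ are a positive distance apart.

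\subsection{Wave operators}
\begin{proposition}\label{waveop}
For $Z\in\Ran1_\I(H_0)$ the limits $W_\pm Z=\lim_{t\to\pm\infty}e^{itH}Pe^{-itH_0}Z$ exist. The operators $W_\pm$ are isometric, $HW_\pm=W_\pm H_0$, and
\[
\|e^{-itH}W_\pm Z-e^{-itH_0}Z\|\to0\qquad\text{as }t\to\pm\infty.
\]
\end{proposition}
\begin{proof}
By Lemma \ref{cutoff},
\begin{equation}\label{cook}
\frac{d}{dt}\,e^{itH}Pe^{-itH_0}Z=-ie^{itH}PS(\Pi-P)e^{-itH_0}Z=-ie^{itH}PSB\,1_Ve^{-itH_0}Z.
\end{equation}
By Lemma \ref{localdecay} this is integrable in $t$ for a dense set of $Z$, so the limits exist. The same two lemmas give $(\Pi-P)e^{-itH_0}Z\to0$, which proves the isometry and the last claim. Replacing $t$ by $t+s$ gives the intertwining relation.
\end{proof}

\subsection{Incoming and outgoing waves}
\begin{definition}
Let $\sigma=\pm1$ and let $\psi$ be real, smooth, homogeneous of degree zero, with support in $\R^3\setminus\{0\}$ contained in $\Gamma$. Let $E\subset\OO$ be a Borel set and $\nu$ a unit vector such that, for some $c>0$,
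\begin{equation}\label{cone}
\nu\cdot(y-x)\ge c|y-x|\qquad\text{for all }x\in V,\ y\in E.
\end{equation}
The operator $A=(\psi\pi_\sigma)(D)\,1_E$ is called outgoing if $\sigma\nu\cdot\nabla\omega>0$ on $\supp\psi$, and incoming if $\sigma\nu\cdot\nabla\omega<0$ on $\supp\psi$.
\end{definition}

\begin{lemma}\label{inout}
If $A$ is outgoing, then $W_+A-A$ is compact. If $A$ is incoming, then $W_-A-A$ is compact and $A^*e^{-itH_0}\to0$ strongly as $t\to+\infty$.
\end{lemma}
\begin{proof}
Take $t\ge0$ in the outgoing case and $t\le0$ in the incoming case. By Lemma \ref{kernel} and \eqref{cone}, the kernel of $1_Ve^{-itH_0}A$ is bounded by $C(1+|t|)^{-2}|x-y|^{-3}$ on $V\times E$. There $|x-y|\ge\varepsilon/2$, and $V$ is bounded. So the Hilbert--Schmidt norm of this operator is $O((1+|t|)^{-2})$. Integrating \eqref{cook} shows that $W_\pm A-PA$ is compact. The operator $A-PA=B1_VA$ is compact too.

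Let $A$ be incoming. The operators $1_Ee^{-it\sigma\omega(D)}(\psi\pi_\sigma)(D)$ extend $A^*e^{-itH_0}$ to $L^2(\R^3)^4$ and are uniformly bounded. So it suffices to apply them to a compactly supported $Z$. For $R$ large, \eqref{cone} gives $\nu\cdot(y-x)\ge\frac c2|y-x|$ whenever $x\in\supp Z$, $y\in E$ and $|y|>R$. Lemma \ref{kernel}, with the direction $-\nu$, shows that the norm over $\{|y|>R\}$ tends to zero. The norm over $\{|y|\le R\}$ tends to zero by Lemma \ref{localdecay}.
\end{proof}

\begin{lemma}\label{partition}
Let $\varphi\in C_c^\infty(\I)$ be real. Then:
\begin{itemize}
\item[(i)] $\varphi(H_0)\Pi1_\OO=A_++A_-$, where $A_+$ and $A_-$ are finite sums of outgoing and of incoming operators respectively;
\item[(ii)] $1_\OO(\varphi(H)-\varphi(H_0))$ is compact on $\HH$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For $y\in\OO$ let $\nu_y$ be the unit vector pointing to $y$ from the nearest point of $\ch K$. For $x\in V$, convexity gives $\nu_y\cdot(y-x)\ge d(y)-\varepsilon/2\ge d(y)/2$, while $|y-x|\le(1+\varepsilon^{-1}\operatorname{diam}V)\,d(y)$. So $\nu_y\cdot(y-x)\ge2c|y-x|$ with $c>0$ independent of $x$ and $y$. Split $\OO$ into finitely many Borel sets $E_j$ such that $|\nu_y-\nu_j|<c/2$ on $E_j$, for some unit vectors $\nu_j$. Then \eqref{cone} holds on $E_j$ for every unit vector $\nu$ with $|\nu-\nu_j|<c/2$.

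We have
\[
\varphi(H_0)\Pi1_\OO=\sum_{j}\sum_{\sigma=\pm1}\big(\varphi(\sigma\omega)\pi_\sigma\big)(D)\,1_{E_j}.
\]
Fix $j$ and $\sigma$. On the unit sphere the support of $\varphi(\sigma\omega)$ is a compact subset of $\Gamma$. At each of its points $\nabla\omega\neq0$, so $\nu\cdot\nabla\omega\ne0$ nearby for some $\nu$ with $|\nu-\nu_j|<c/2$. A finite partition of unity on the sphere gives (i).

(ii) By the Weierstrass theorem it suffices to treat powers. On $\HH$ we have $H-H_0=(P-\Pi)S$, so Lemma \ref{cutoff} gives
\[
1_\OO(H^m-H_0^m)=-\sum_{j=0}^{m-1}\big(1_\OO H_0^j\Pi1_V\big)B^*SH^{m-1-j}.
\]
The symbol of $H_0^j\Pi$ is smooth and homogeneous of degree zero, so its kernel is $O(|x-y|^{-3})$ off the diagonal. Hence $1_\OO H_0^j\Pi1_V$ is Hilbert--Schmidt.
\end{proof}

\subsection{Asymptotics of the solutions}
\begin{theorem}\label{scattering}
For every obstacle $K$, every $U\in\Ran1_\I(H)$ and every $\varepsilon>0$,
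\[
\lim_{t\to+\infty}\int_{d(x)>\varepsilon}\big|e^{-itH}U-e^{-itH_0}W_+^*U\big|^2\,dx=0.
\]
\end{theorem}
\begin{proof}
The space $\Ran1_\I(H)$ is the orthogonal sum of three invariant subspaces: $\Ran W_+$, $\HH_s$, and the space of absolutely continuous vectors orthogonal to $\Ran W_+$. The claim holds on the first by Proposition \ref{waveop} and on the second by Theorem \ref{spectrum}.

Let $U$ belong to the third. By density we may suppose that $U=\varphi(H)U$ for a real $\varphi\in C_c^\infty(\I)$. The solution $U(t)=e^{-itH}U$ tends weakly to zero, so its image under any compact operator tends to zero in norm. By Lemmas \ref{partition} and \ref{inout},
\begin{align*}
\|1_\OO U(t)\|^2&=\langle1_\OO U(t),\varphi(H_0)U(t)\rangle+o(1)\\
&=\langle(A_++A_-)U(t),U(t)\rangle+o(1)\\
&=\langle W_+A_+U(t),U(t)\rangle+\langle W_-A_-U(t),U(t)\rangle+o(1).
\end{align*}
The first term vanishes because $U(t)\perp\Ran W_+$. The second term equals $\langle U(t),A_-^*e^{-itH_0}W_-^*U\rangle$, which tends to zero by Lemma \ref{inout}.
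\end{proof}

For the two classical models we obtain the following statement.

\begin{theorem}\label{sobolev}
Let $K$ be a convex body, $\HH=\HH_K$ and $fN=0$. Then $H$ is purely absolutely continuous on $(\ker H)^\perp$. As $t\to+\infty$, every finite energy solution of \eqref{main} converges to its projection on $\ker H$, weakly in $L^2(\Omega)$ and strongly in $L^2$ of each compact subset of $\Omega$.

If $N=0$, the limiting velocity is zero, and the Poincar\'e operator $u\mapsto-ifP(e_3\times u)$ has purely absolutely continuous spectrum $[-f,f]$.
\end{theorem}
\begin{proof}
The first part follows from Lemma \ref{edge}, Theorems \ref{spectrum} and \ref{scattering}, and Lemma \ref{localdecay}. Let $N=0$ and $(u,b)\in\ker H$. Then $\curl(e_3\times u)=-\partial_3u$ vanishes in $\Omega$. Any ball in $\Omega$ is separated from $K$ by a plane, so it can be moved to infinity inside $\Omega$, either upwards or downwards. Since $u\in L^2$, we get $u=0$. The spectrum contains $\overline\I=[-f,f]$ by Proposition \ref{waveop}.
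\end{proof}

\begin{remark}\label{limits}
For convex $K$, Theorem \ref{scattering} shows that any wave energy which is not radiated must concentrate on $\partial K$. We do not prove that this cannot happen, that is, we do not claim that $\Ran W_+=\Ran1_\I(H)$. When $fN\neq0$ we make no statement on the frequencies $|\lambda|\le\min(f,N)$.
\end{remark}

\section{Motion of a solid}
In this section the solid moves vertically. As in \cite{Lar,St52} the equations are linearized, so the boundary condition is imposed on the fixed surface $\partial K$. The density of the fluid is normalized to one.

\subsection{Return to the neutral level}
Let $f=0$. A solid of mass $|K|$, constrained to move vertically, is displaced by $\delta(t)$ from its level of neutral buoyancy. In the Boussinesq approximation, \eqref{main} is coupled with
\begin{equation}\label{newton}
|K|\big(\ddot\delta+N^2\delta\big)=-\int_{\partial K}p\,n_3\,dS,\qquad u\cdot n=\dot\delta\,n_3\ \text{ on }\partial K.
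\end{equation}
We extend $U$ to $K$ by $(\dot\delta e_3,-N\delta)$. Then $U$ takes values in the admissible space
\[
\HH=\{(u,b)\in\HH_0:\ u'=0\text{ in }K,\ u_3\text{ and }b\text{ are constant in }K\}.
\]
When \eqref{main} and \eqref{newton} are tested against an element of $\HH$, the two pressure terms cancel. The coupled system is therefore $i\partial_tU=HU$.

\begin{theorem}
Let $K$ be a convex body. For every finite energy solution of \eqref{main} and \eqref{newton}, we have $\delta(t)\to0$ and $\dot\delta(t)\to0$ as $t\to+\infty$.
\end{theorem}
\begin{proof}
Let $U=(u,b)\in\HH_s$. By Theorem \ref{spectrum}, $u$ is a multiple of $1_Ke_3$. It is divergence free, so $u=0$. The same applies to $HU\in\HH_s$. The last component of $HU$ is $-iNu_3=0$, hence $HU=0$. As $0\notin\I$, we get $\HH_s=\{0\}$.

Now let $(u,b)\in\ker H$, so that $(b\,e_3,-u_3)\perp\HH$. Testing with $(0,u_3)$ gives $u_3=0$. Testing with curls supported in $\Omega$ gives $\nabla'b=0$ in $\Omega$. Any ball in $\Omega$ can be moved horizontally to infinity inside $\Omega$, so $b=0$ in $\Omega$. Testing with a divergence free field equal to $e_3$ in $K$ then gives $b=0$ in $K$.

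So the continuous functionals $\delta$ and $\dot\delta$ vanish on $\ker H$. By Lemma \ref{edge} the remaining part of the solution is absolutely continuous, and it tends weakly to zero.
\end{proof}

\subsection{Drag in a rotating fluid}
Let $N=0$. We drop the unknown $b$, rescale time so that $f=1$, and take $\HH=\HH_K$. The fluid is initially at rest in the rotating frame, and the solid moves with velocity $e_3$ for $t>0$. Extended by $e_3$ in $K$, the velocity belongs to
\[
\mathcal A=\{w\in\HH_0:\ w=e_3\text{ in }K\}.
\]
The impulsive start creates the potential flow $u_0$, which is the element of $\mathcal A$ orthogonal to $\HH_K$. Then $u=u_0+v$, where
\[
i\partial_tv=Hv+g,\qquad v(0)=0,\qquad g=PSu_0.
\]
Let $\mu$ be the spectral measure of $g$. The drag equals the power given to the fluid, so the spectral theorem yields
\begin{equation}\label{drag}
\mathcal D(t):=\int_{\partial K}p\,n_3\,dS=\frac12\frac{d}{dt}\|v\|^2=\int_{[-1,1]}\frac{\sin\lambda t}{\lambda}\,d\mu(\lambda).
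\end{equation}
We study $\mu$ through its Poisson integral
\[
F(\tau,\eta)=\int\frac{\eta\,d\mu(\lambda)}{(\lambda-\tau)^2+\eta^2},\qquad \tau\in\R,\ \eta>0.
\]
Minimizing pointwise in a spectral representation of $H$, we see that $F(\tau,\eta)$ is the minimum of $\eta\|v\|^2+\eta^{-1}\|g+(H-\tau)v\|^2$ over $v\in\HH_K$. With $w=u_0+v$ this reads
\begin{equation}\label{variational}
F(\tau,\eta)+\eta\|u_0\|^2=\min_{w\in\mathcal A}\Big(\eta\|w\|^2+\eta^{-1}\|P(S-\tau)w\|^2\Big).
\end{equation}

We need the classical solution of the potential problem for a disc (see \cite{Get}). The function $q_R(x')=\frac2\pi(R^2-|x'|^2)_+^{1/2}$ satisfies
\begin{equation}\label{disc}
|D'|q_R=1\ \text{ for }|x'|<R,\qquad \big\||D'|^{1/2}q_R\big\|^2=\int_{\R^2} q_R\,dx'=\tfrac43R^3.
\end{equation}
We denote by $\kappa_\varepsilon$ a standard non-negative radial mollifier on $\R^2$, supported in $\{|x'|\le\varepsilon\}$. The first estimate holds for every shape.

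\begin{proposition}\label{upper}
Let $K\subset\{|x'|\le a,\ |x_3|<h\}$. Then $d\mu=\rho\,d\lambda$, and for almost every $\lambda\in(-1,1)$
\[
\pi\rho(\lambda)\le\frac83\sqrt{1-\lambda^2}\,\Big(a+\frac{h|\lambda|}{\sqrt{1-\lambda^2}}\Big)^3.
\]
\end{proposition}
\begin{proof}
Put $\beta=\beta(\lambda)=\lambda/\sqrt{1-\lambda^2}$. Fix $|\tau|<\lambda_0<1$ and $R>a+h\beta(\lambda_0)$. Let $\chi=|D'|(\kappa_\varepsilon*q_R)$ with $\varepsilon<R-a-h\beta(\lambda_0)$. By \eqref{disc}, $\chi=1$ near the disc $|x'|\le a+h\beta(\lambda_0)$, and
\[
M:=\big\||D'|^{-1/2}\chi\big\|^2\le\tfrac43R^3.
\]
For $|\lambda|\le\lambda_0$ define $C_\lambda=\cos(\beta x_3|D'|)\chi$, $\Sigma_\lambda=\sin(\beta x_3|D'|)|D'|^{-1}\chi$ and
\[
Y_\lambda=C_\lambda e_3-\beta\nabla'\Sigma_\lambda+i\sqrt{1+\beta^2}\;e_3\times\nabla'\Sigma_\lambda.
\]
From $\partial_3\Sigma_\lambda=\beta C_\lambda$ and $\partial_3C_\lambda=\beta\Delta'\Sigma_\lambda$ we get
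\[
\dive Y_\lambda=0,\qquad (S-\lambda)Y_\lambda=-\sqrt{1-\lambda^2}\,\nabla\Sigma_\lambda.
\]
By finite speed of propagation, $C_\lambda=1$ and $\Sigma_\lambda=\beta x_3$ near $K$. So $Y_\lambda=e_3$ in $K$ for all these $\lambda$.

For a bounded function $\alpha$ on $(-\lambda_0,\lambda_0)$ let $w[\alpha]=\int\alpha(\lambda)Y_\lambda\,d\lambda$. With $k=|\xi'|$ and $\mathbf k=\xi'/k$,
\[
\widehat Y_\lambda=\frac{\widehat\chi}2\sum_\pm e^{\pm i\beta kx_3}\,\mathbf e_\pm(\beta),\qquad
\mathbf e_\pm(\beta)=e_3\mp\beta\mathbf k\pm i\sqrt{1+\beta^2}\,e_3\times\mathbf k.
\]
The vectors $\mathbf e_+(\beta)$ and $\mathbf e_-(-\beta)$, which carry the same vertical wavenumber, are orthogonal. Also $|\mathbf e_\pm|^2=2/(1-\lambda^2)$ and $d\beta/d\lambda=(1-\lambda^2)^{-3/2}$. Plancherel's theorem in $x_3$ gives
\begin{equation}\label{packet}
\|w[\alpha]\|^2=2\pi M\int|\alpha(\lambda)|^2\sqrt{1-\lambda^2}\,d\lambda.
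\end{equation}
Thus $w[\alpha]\in\HH_0$ and $\Pi(S-\tau)w[\alpha]=w[(\lambda-\tau)\alpha]$. If $\int\alpha=1$, then $w[\alpha]\in\mathcal A$.

Choose $\alpha=\gamma_\eta\,\eta/((\lambda-\tau)^2+\eta^2)$ with $\int\alpha=1$, so that $\gamma_\eta\to1/\pi$ as $\eta\to0$. By \eqref{variational} and \eqref{packet},
\[
F(\tau,\eta)\le2\pi M\gamma_\eta^2\int_{-\lambda_0}^{\lambda_0}\frac{\eta\sqrt{1-\lambda^2}}{(\lambda-\tau)^2+\eta^2}\,d\lambda\ \xrightarrow[\eta\to0]{}\ 2M\sqrt{1-\tau^2}.
\]
Letting $\lambda_0\to|\tau|$ and $R\to a+h|\beta(\tau)|$, we obtain for every $\tau\in(-1,1)$
\[
\limsup_{\eta\to0}F(\tau,\eta)\le\tfrac83\sqrt{1-\tau^2}\,\big(a+h|\beta(\tau)|\big)^3.
\]
By the theorems of de la Vall\'ee Poussin and Fatou, the singular part of $\mu$ is carried by the set where $F(\tau,\eta)\to\infty$, and $F(\tau,\eta)\to\pi\rho(\tau)$ almost everywhere. There are no atoms at $\pm1$ by Lemma \ref{edge}.
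\end{proof}

We call $K$ a \emph{body of revolution of radius $a$} if it is invariant under rotations about the $x_3$-axis, its interior is connected and meets this axis, and $a=\max_K|x'|$. It need not be convex. For such bodies the previous bound is attained at zero frequency.

\begin{lemma}\label{lower}
If $K$ is a body of revolution of radius $a$, then $F(0,\eta)\ge\frac83a^3-C\eta^{1/3}$ for small $\eta>0$.
\end{lemma}
\begin{proof}
Let $J$ be the minimum in \eqref{variational} for $\tau=0$. The minimizer is unique, hence axisymmetric, and we write it as $w=w_re_r+w_\theta e_\theta+w_3e_3$. The field $w_re_\theta$ belongs to $\HH_K$ and $|\langle Sw,w_re_\theta\rangle|=\|w_r\|^2$. So $\|PSw\|\ge\|w_r\|$, and
\begin{equation}\label{J}
J\ge\eta\|w_3\|^2+\eta^{-1}\|w_r\|^2\ge2\|w_3\|\|w_r\|.
\end{equation}
Incompressibility gives $|\partial_3\widehat w_3|\le|\xi'|\,|\widehat{w_re_r}|$. Using the inequality $\sup|\phi|^2\le\int_\R|\phi||\phi'|$ in the variable $x_3$, we find for almost every $x_3$
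\begin{equation}\label{trace}
\big\||D'|^{-1/2}w_3(\cdot,x_3)\big\|^2\le\|w_3\|\|w_r\|\le J/2.
\end{equation}

Consider the flux $\Psi(r,x_3)=\int_{|x'|<r}w_3\,dx'$. It satisfies $\partial_r\Psi=2\pi rw_3$ and $\partial_3\Psi=-2\pi rw_r$. So $\Psi-\pi r^2$ is locally constant in the meridian section of the interior of $K$. This section is connected and reaches the axis, hence $\Psi=\pi r^2$ there. It also meets every vertical line with $0<r<a$. Therefore, almost everywhere in $(0,a)\times(-h,h)$,
\begin{equation}\label{flux}
|\Psi(r,x_3)-\pi r^2|\le2\pi r\int_{-h}^h|w_r(r,s)|\,ds.
\end{equation}

Let $q=\kappa_\varepsilon*q_{a-\varepsilon}$. It is radial and supported in $\{|x'|\le a\}$. By \eqref{disc},
\[
\int q\,dx'=\tfrac43(a-\varepsilon)^3,\qquad\big\||D'|^{1/2}q\big\|^2\le\tfrac43a^3,\qquad\|\nabla'q\|\le C\varepsilon^{-1/2}.
\]
For almost every $x_3\in(-h,h)$, \eqref{flux} and \eqref{J} give
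\[
\Big|\int q\,(w_3-1)\,dx'\Big|=\Big|\int_0^a\partial_rq\,(\Psi-\pi r^2)\,dr\Big|\le\sqrt{2h}\,\|\nabla'q\|\|w_r\|\le C(\eta J/\varepsilon)^{1/2}.
\]
Bounding $\int qw_3\,dx'$ by means of \eqref{trace}, we arrive at
\[
\tfrac43(a-\varepsilon)^3\le J^{1/2}\Big(\big(\tfrac23a^3\big)^{1/2}+C(\eta/\varepsilon)^{1/2}\Big).
\]
The choice $\varepsilon=\eta^{1/3}$ yields $J\ge\frac83a^3-C\eta^{1/3}$. Finally $F(0,\eta)=J-\eta\|u_0\|^2$.
\end{proof}

Together, the two one-sided bounds give a Dini condition on $\rho$ at the origin. This is enough for the drag itself to converge, and not only its time average.

\begin{theorem}\label{stewartson}
For every body of revolution of radius $a$,
\[
\lim_{t\to+\infty}\mathcal D(t)=\tfrac83a^3.
\]
In dimensional variables the limit is \eqref{stew}.
\end{theorem}
\begin{proof}
Let $\rho_0=8a^3/(3\pi)$. By Proposition \ref{upper} there is $C_0$ such that
\[
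e(\lambda):=\rho_0+C_0|\lambda|-\rho(\lambda)\ge0\qquad\text{for a.e. }|\lambda|\le\tfrac12.
\]
By Lemma \ref{lower}, for small $\eta$,
\begin{align*}
\frac1{2\eta}\int_{-\eta}^\eta e\,d\lambda&\le\int_{-1/2}^{1/2}\frac{\eta\,e(\lambda)}{\lambda^2+\eta^2}\,d\lambda\\
&\le\pi\rho_0+C_0\,\eta\log\Big(1+\frac1{4\eta^2}\Big)-F(0,\eta)+4\eta\|g\|^2\le C\eta^{1/3}.
\end{align*}
Summing over dyadic intervals shows that $e(\lambda)/|\lambda|$ is integrable near zero. So $(\rho-\rho_0)/\lambda\in L^1(-1,1)$. By \eqref{drag},
\[
\mathcal D(t)=\rho_0\int_{-1}^1\frac{\sin\lambda t}\lambda\,d\lambda+\int_{-1}^1\frac{\rho(\lambda)-\rho_0}{\lambda}\,\sin\lambda t\,d\lambda.
\]
The first term tends to $\pi\rho_0$. The second tends to zero by the Riemann--Lebesgue lemma.
\end{proof}

\begin{remark}
For a body of arbitrary shape contained in $\{|x'|\le a\}$, we have $\frac1T\int_0^T\mathcal D\,dt=\int\frac{1-\cos\lambda T}{T\lambda^2}\,\rho\,d\lambda$. So Proposition \ref{upper} shows that the upper limit of the mean drag is at most $\frac83a^3$. We do not determine the limit in that generality.
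\end{remark}

\appendix
\section{Free waves}
We collect here the two estimates on the whole-space evolution used in Section 4.

\begin{lemma}\label{localdecay}
Let $Q\subset\R^3$ be a bounded open set and $Z\in\Ran1_\I(H_0)$. Then $\|1_Qe^{-itH_0}Z\|\to0$ as $|t|\to\infty$. For a dense set of such $Z$ this norm is $O(|t|^{-2})$.
\end{lemma}
\begin{proof}
We have $e^{-itH_0}Z=\sum_\sigma e^{-it\sigma\omega(D)}\pi_\sigma(D)Z$. The fields whose Fourier transform lies in $C_c^\infty(\Gamma)$ are dense in $\Ran1_\I(H_0)$. For these we integrate by parts twice in $\xi$, using $\nabla\omega\neq0$, and obtain the bound $Ct^{-2}$ uniformly on $Q$. The first claim follows by density.
\end{proof}

\begin{lemma}\label{kernel}
Let $\widetilde\omega$ be $\omega$ or $-\omega$. Let $m$ be a smooth matrix symbol, homogeneous of degree zero, with support in $\R^3\setminus\{0\}$ contained in $\Gamma$. Let $\nu$ be a unit vector with $\nu\cdot\nabla\widetilde\omega>0$ on $\supp m$, and let $c>0$. Then the convolution kernel $k_t$ of $e^{-it\widetilde\omega(D)}m(D)$ satisfies
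\[
|k_t(z)|\le C(1+t)^{-2}|z|^{-3}\qquad\text{for }t\ge0,\quad z\neq0,\quad \nu\cdot z\le-c|z|.
\]
\end{lemma}
\begin{proof}
Take a dyadic partition of unity $1=\sum_{j\in\mathbb Z}\vartheta(2^{-j}\xi)$, with $\vartheta$ smooth and supported in an annulus. After rescaling, the $j$-th piece of $k_t(z)$ is
\[
(2\pi)^{-3}\,2^{3j}\int e^{i\Theta(\xi)}m(\xi)\vartheta(\xi)\,d\xi,\qquad\Theta(\xi)=2^jz\cdot\xi-t\widetilde\omega(\xi).
\]
On the support of the integrand we have $-\nu\cdot\nabla\Theta\ge c'(2^j|z|+t)$ with $c'>0$. Every derivative of $\Theta$ is $O(2^j|z|+t)$ there. Five integrations by parts along $\nu$, combined with the trivial estimate, bound this piece by $C2^{3j}(1+t+2^j|z|)^{-5}$. The sum over $j$ converges locally uniformly in $\{\nu\cdot z<0\}$, and for $\nu\cdot z\le-c|z|$ it is at most $C(1+t)^{-2}|z|^{-3}$.
\end{proof}

\end{document}
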